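# A short proof of the Allen–Bárány dichotomy for shrinking targets on self-conformal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Bárány proved a zero–full law for the Hausdorff measure of shrinking target sets on self-conformal sets. We give a short elementary proof. Its one substantial step shows that a cover of the set with finite $s$-dimensional cost has full measure for a fixed reference measure. The proof constructs no measure on the shrinking target set, and it uses no dimension formula, Khintchine-type theorem or mass transference principle. It also allows arbitrary centres and non-monotonic approximating functions.

## 1. Introduction

We use the setting of [1]. Fix a norm on $\mathbb R^d$, and let $D\subset\mathbb R^d$ be compact, simply connected and equal to the closure of its interior. A *conformal iterated function system* is a finite family $\Phi=\{f_i\colon D\to D\}_{i\in\Lambda}$ of $C^{1+\varepsilon}$ conformal contractions whose derivatives have norm bounded away from $0$ and $1$. Its attractor is the non-empty compact set $X=\bigcup_i f_i(X)$. The *open set condition* asks for a non-empty open set $O\subset D$ such that the sets $f_i(O)$ are disjoint subsets of $O$.

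For a finite word $u=i_1\cdots i_n\in\Lambda^*$ write
$$|u|=n,\qquad f_u=f_{i_1}\circ\cdots\circ f_{i_n},\qquad X_u=f_u(X),\qquad r_u=\operatorname{diam}X_u .$$

**Theorem.** *Let $\Phi$ be a conformal iterated function system satisfying the open set condition. Let $\psi\colon\{0,1,2,\dots\}\to[0,\infty)$, and choose a point $x_u\in X_u$ for each word $u$. Put $\Psi(u)=r_u\psi(|u|)$ and*
$$W=\{y\in X:\ \|y-x_u\|<\Psi(u)\text{ for infinitely many }u\in\Lambda^*\}.$$
*Then, for every $s\ge0$ and every open ball $B\subset\mathbb R^d$,*
$$\mathcal H^s(W\cap B)=\begin{cases}0&\text{if }\sum_{u\in\Lambda^*}\Psi(u)^s<\infty,\\[2pt] \mathcal H^s(X\cap B)&\text{if }\sum_{u\in\Lambda^*}\Psi(u)^s=\infty.\end{cases}$$

A term with $\Psi(u)=0$ corresponds to an empty ball and counts as $0$, also when $s=0$.

The main theorem of Allen and Bárány [1, Theorem 1.1] is the case in which $\psi$ is non-increasing and $x_u=f_u(x)$ for a fixed $x\in X$.

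### Previous work

The Hausdorff dimension of these sets goes back to Hill and Velani [11, 12]. Levesley, Salp and Velani [16] proved the dichotomy for missing-digit sets, using the mass transference principle of Beresnevich and Velani [3]. Baker [2] proved it for self-conformal sets when $s=\dim_{\mathrm H}X$.

Allen and Bárány [1] proved it for all $s$. They also showed that the principle of [3] does not apply directly when the contraction ratios differ. Their proof uses the theorems of Hill–Velani and Baker to reduce to a critical exponent below $\dim_{\mathrm H}X$. It then builds an uncountable family of Cantor sets with prescribed hitting times, using the combinatorics of periodic words to exclude unwanted hits. Finally it puts a measure on each Cantor set, averages these measures, and estimates the average on all small cylinders.

Hussain and Simmons [14], Eriksson-Bique [5] and He [8] have given simpler and more general approaches to mass transference. In particular, He's principle converts uniform Hausdorff content bounds into full Hausdorff measure. He used it in [9] to prove the dichotomy for $\beta$-transformations, which have constant slope; that result allows varying centres, non-monotonic $\psi$ and general gauge functions. For non-constant derivatives, the related results of Daviaud [4] and He [10] concern dimension and large intersection properties. See [13] for a recent survey. I know of no proof of the full Allen–Bárány theorem other than the original one.

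### What is new

The contribution is the proof in Sections 2–4, which establishes the Allen–Bárány theorem in full, including Baker's case. Beyond basic measure theory and topology, it uses only two standard geometric facts, (G1) and (G2) below. Both are also used in [1]. The Cantor construction, the word combinatorics and the theorems of Hill–Velani and Baker are all replaced by the lemma in Section 3, which compares a convergent series with a divergent one. No general principle such as those of [5, 8, 14] is invoked.

Arbitrary centres need no extra work. Section 5, which is not needed for the theorem of [1], removes the monotonicity of $\psi$.

Arguing with covers is in the spirit of Falconer [6], Eriksson-Bique [5] and He [8]. Following a branch of a tree that evades a cheap cover is familiar from Lutz's description of dimension by gales [17]. The reference measure comes from the usual construction of a Gibbs measure [7, Chapter 5], which we include.

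## 2. Preliminaries

Write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix. Let $w^-$ be the word $w$ without its last letter. Let $\Sigma=\Lambda^{\mathbb N}$, and let $[w]\subset\Sigma$ be the cylinder of sequences beginning with $w$. The coding map $\pi\colon\Sigma\to X$ is continuous and satisfies $\pi[w]=X_w$. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $\Phi$, the norm and $s$.

If $X$ is a single point, then $\Psi\equiv0$ and $W=\emptyset$. We exclude this case.

### Two standard facts

**(G1)** There is $a\in(0,1)$ such that, for all words $u,v$,
$$r_{uv}\asymp r_ur_v\qquad\text{and}\qquad 0<r_u\ll a^{|u|}.$$

**(G2)** There is a constant $M$ with the following property. If $0<\rho<\operatorname{diam}X$ and $\operatorname{diam}E\le\rho$, then at most $M$ words $w$ satisfy both $r_w\le\rho<r_{w^-}$ and $X_w\cap E\ne\emptyset$.

Fact (G1) follows from the bounded distortion estimate $\|f_u(y)-f_u(z)\|\asymp\|f_u'\|_\infty\|y-z\|$ on $X$. Fact (G2) is the usual volume consequence of the open set condition: the sets $f_w(O)$ in question are disjoint, each contains a ball of radius $\gg\rho$, and all lie within distance $\ll\rho$ of $E$. See [18, Section 2] and [15, Theorem 3.9 and Corollary 5.8].

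### The easy cases

Suppose that the series converges. For every $N$, the balls $B(x_u,\Psi(u))$ with $|u|\ge N$ cover $W$. Letting $N\to\infty$ gives $\mathcal H^s(W)=0$.

Suppose that $s=0$ and the series diverges, so that $\psi(n)>0$ infinitely often. For every $N$, the union of the balls with $|u|\ge N$ meets $X$ in a relatively open dense set. By Baire's theorem, $W$ is dense in $X$. So $W\cap B$ is either infinite or equal to $X\cap B$, as required.

From now on $s>0$ and the series diverges. With $Z_n=\sum_{|w|=n}r_w^s$, this says that
$$\sum_n\psi(n)^sZ_n=\infty. \tag{1}$$
If $\inf_nZ_n=0$, the covers $\{X_w:|w|=n\}$ give $\mathcal H^s(X)=0$, and there is nothing to prove. So assume that $\inf_nZ_n>0$. By (G1) we have $Z_{k+m}\asymp Z_kZ_m$, and hence
$$Z_k\ll Z_n\qquad(k\le n). \tag{2}$$

We may also assume that $\psi\le1$. Indeed, replacing $\psi$ by $\min(\psi,1)$ can only shrink $W$. It preserves (1), because either finitely many terms change or infinitely many of the new terms equal $Z_n$.

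### The reference measure

Let $\mu_n$ be a probability measure on $\Sigma$ giving mass $r_w^s/Z_n$ to each cylinder $[w]$ with $|w|=n$. For $n\ge|u|$, (G1) gives
$$\mu_n[u]\asymp r_u^sZ_{n-|u|}/Z_n\asymp r_u^s/Z_{|u|}.$$
Let $\mu$ be a weak limit point of $(\mu_n)$. Cylinders are both open and closed, so
$$r_u^s\asymp Z_{|u|}\,\mu[u]\qquad\text{for all }u\in\Lambda^*. \tag{3}$$

For a set of words $\mathcal C$, put
$$[\mathcal C]=\bigcup_{w\in\mathcal C}[w],\qquad \operatorname{cost}(\mathcal C)=\sum_{w\in\mathcal C}r_w^s .$$
By (2) and (3),
$$\operatorname{cost}(\mathcal C)\gg Z_k\,\mu[\mathcal C]\qquad\text{if every word in $\mathcal C$ has length at least $k$.} \tag{4}$$

### Targets

Until Section 5, assume that $\psi$ is non-increasing. Then $\psi>0$ by (1), and (G1) gives
$$\Psi(v)\ll a^{|v|-|u|}\,\Psi(u)\qquad(u\preceq v). \tag{5}$$

For each word $u$, choose $\omega\in[u]$ with $\pi\omega=x_u$. The *target* $\hat u$ is the shortest prefix of $\omega$ with $r_{\hat u}<\Psi(u)$. It satisfies
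$$u\prec\hat u,\qquad \Psi(u)\ll r_{\hat u},\qquad X_{\hat u}\subset B(x_u,\Psi(u)). \tag{6}$$
The first property holds because $\Psi(u)\le r_u$. The second follows from minimality and (G1). The third holds because $x_u\in X_{\hat u}$.

## 3. Covers of finite cost have full measure

**Lemma.** *If $\pi^{-1}W\subset[\mathcal C]$ and $\operatorname{cost}(\mathcal C)<\infty$, then $\mu[\mathcal C]=1$.*

*Proof.* Call a word $w$ *dead* if $\mu([w]\setminus[\mathcal C])=0$, and *alive* otherwise. Words in $\mathcal C$ are dead, and prefixes of alive words are alive. Let $\mathcal D$ be the set of dead words with no dead proper prefix. Every dead word has exactly one prefix in $\mathcal D$.

**Step 1: $\mathcal D$ has finite cost.** For $w\in\mathcal D$, let $\mathcal C_w=\{v\in\mathcal C:w\preceq v\}$. No proper prefix of $w$ lies in $\mathcal C$, so $[w]\cap[\mathcal C]=[\mathcal C_w]$. As $w$ is dead, (3) and (4) give
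$$r_w^s\asymp Z_{|w|}\,\mu[w]=Z_{|w|}\,\mu[\mathcal C_w]\ll\operatorname{cost}(\mathcal C_w).$$
The sets $\mathcal C_w$ are disjoint, so $\operatorname{cost}(\mathcal D)\ll\operatorname{cost}(\mathcal C)<\infty$.

**Step 2: a convergent series.** Suppose that $u$ is alive and $\hat u$ is dead. Assign $u$ to the prefix $w\in\mathcal D$ of $\hat u$. Then $u\prec w\preceq\hat u$, and $\Psi(u)\ll r_{\hat u}\le r_w$ by (6).

The words assigned to a given $w$ are all prefixes of $w$. If $u_0$ is the shortest of them, then (5) gives
$$\sum_{u\text{ assigned to }w}\Psi(u)^s\ll\Psi(u_0)^s\sum_{j\ge0}a^{js}\ll r_w^s.$$
Summing over $w\in\mathcal D$, we obtain
$$\sum_{u\text{ alive},\ \hat u\text{ dead}}\Psi(u)^s\ll\operatorname{cost}(\mathcal D)<\infty. \tag{7}$$

**Step 3: a divergent series.** Let $v$ be alive. For each $n\ge|v|$, the cylinders of the alive words $u\succeq v$ of length $n$ cover $[v]\setminus[\mathcal C]$ up to a $\mu$-null set. So, by (4) and (1),
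$$\sum_{u\succeq v,\ u\text{ alive}}\Psi(u)^s\gg\mu\big([v]\setminus[\mathcal C]\big)\sum_{n\ge|v|}\psi(n)^sZ_n=\infty. \tag{8}$$

**Step 4: escaping the cover.** Comparing (7) and (8), every alive word $v$ has an extension $u\succeq v$ whose target $\hat u$ is alive.

If $\mu[\mathcal C]<1$, the empty word is alive. Iterating, we obtain alive words
$$u_1\prec\hat u_1\preceq u_2\prec\hat u_2\preceq\cdots .$$
Let $\omega\in\Sigma$ be their limit. By (6), $\pi\omega\in W$. But every prefix of $\omega$ is alive, so none lies in $\mathcal C$. This contradicts $\pi^{-1}W\subset[\mathcal C]$. $\square$

## 4. Proof of the Theorem for non-increasing $\psi$

**Case 1: $(Z_n)$ is bounded.** Every open set $U\subset\Sigma$ is a disjoint union of cylinders. By (3), the corresponding words have cost $\ll\mu(U)\le1$. The Lemma therefore shows that every open set containing $\pi^{-1}W$ has measure $1$. Since $\pi^{-1}W$ is a $G_\delta$ set, $\mu(\pi^{-1}W)=1$.

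By outer regularity, $\Sigma\setminus\pi^{-1}W$ lies in open sets of arbitrarily small measure. Hence $X\setminus W$ has covers by sets $X_w$ with $\sum r_w^s$ arbitrarily small. Thus $\mathcal H^s(X\setminus W)=0$, which gives the Theorem.

**Case 2: $(Z_n)$ is unbounded.** We may assume that $B$ meets $X$, and it suffices to show that $H:=\mathcal H^s(W\cap B)$ is infinite. Suppose that $H<\infty$. Fix a word $v$ with $X_v\subset B$.

Given $k$, cover $W\cap B$ by sets $E_j$ with $\operatorname{diam}E_j\le\rho_j$, where
$$0<\rho_j<\min_{|w|\le k}r_w,\qquad\sum_j\rho_j^s\le H+1.$$
Let $\mathcal C$ consist of the words $w$ such that, for some $j$, we have $r_w\le\rho_j<r_{w^-}$ and $X_w\cap E_j\neq\emptyset$. These words are longer than $k$, and $[\mathcal C]$ contains $\pi^{-1}(W\cap B)$, which contains $[v]\cap\pi^{-1}W$. By (G2), $\operatorname{cost}(\mathcal C)\le M(H+1)$.

Adding to $\mathcal C$ the finitely many words of length $|v|$ other than $v$ gives a cover of $\pi^{-1}W$ of finite cost. By the Lemma, this cover has full measure. The added cylinders miss $[v]$, so $\mu[\mathcal C]\ge\mu[v]$. Now (4) gives
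$$M(H+1)\ge\operatorname{cost}(\mathcal C)\gg Z_k\,\mu[v]\qquad\text{for every }k.$$
This is impossible, because $\mu[v]>0$ by (3) and $(Z_k)$ is unbounded. $\square$

This completes the proof of the Allen–Bárány theorem.

## 5. Removing monotonicity

Monotonicity was used only to obtain $\psi>0$ and (5). We recover both by discarding some word lengths.

Let $\psi$ be any function with $0\le\psi\le1$ satisfying (1). Put $\theta=\sqrt a$ and $g(n)=\theta^n\psi(n)$. Then $g(n)\to0$, and $g(n)>0$ infinitely often. Define
$$A=\{m:\ g(m)\ge g(l)\text{ for all }l\ge m\}.$$
Then $\psi>0$ on $A$. If $u\preceq v$ and $|u|\in A$, then $\psi(|v|)\le\theta^{|u|-|v|}\psi(|u|)$. By (G1),
$$\Psi(v)\ll\theta^{|v|-|u|}\,\Psi(u). \tag{5$'$}$$

For each $n$, the maximum of $g$ on $\{n,n+1,\dots\}$ is attained at some $m\in A$, and then $\psi(n)\le\theta^{m-n}\psi(m)$. By (2),
$$\infty=\sum_n\psi(n)^sZ_n\ll\sum_{m\in A}\psi(m)^sZ_m\sum_{n\le m}\theta^{s(m-n)}\ll\sum_{m\in A}\psi(m)^sZ_m. \tag{1$'$}$$

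Define $\hat u$ only for words with $|u|\in A$. In Steps 2–4 of the Lemma, restrict $u$ to these words and $n$ to $A$, and use (5′) and (1′) in place of (5) and (1). Step 1 and Section 4 are unchanged. This proves the Theorem in general. $\square$
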